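\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Competition in random media: pinning or linear invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bistable Lotka--Volterra competition--diffusion system in $\R^N$, $N\geq2$, in a Poisson field of patches that favor the invader. The surrounding matrix may favor the resident, so fronts can be pinned. When the patches are spread over a half-space, or over any open convex cone other than $\R^N$, we prove that a single threshold, independent of the cone, separates two regimes. Below it every finite colony stays bounded, and above it large colonies spread linearly in time. Above the threshold, and outside a countable set of parameters, the invasion has a deterministic speed, in these cones as well as in $\R^N$. No assumption is made on the density of the patches or on the size of the heterogeneity.
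\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a homogeneous habitat, a contest between two strong competitors is decided by the sign of the speed of a bistable traveling wave \cite{Gardner,KanOn}. This sign is known for very strong competition \cite{GN1} and, since recently, for symmetric competition \cite{Kenne}. Girardin \cite{G1} asked what becomes of such fronts in heterogeneous habitats. As a first step, he constructed pulsating fronts in one-dimensional periodic media of high frequency; see \cite{DLW,GN2,GZ} for later work in periodic media.

This paper deals with disordered habitats in dimension $N\geq2$, consisting of random patches in a homogeneous matrix:
\[
\left\{\begin{aligned}
\partial_tu&=\Delta u+r_1(\xi(x))\,u(1-u)-k\lambda^{-1}uv,\\
\partial_tv&=d\Delta v+r_2(\xi(x))\,v(1-v)-k\lambda\,uv.
\end{aligned}\right.\qquad(\mathcal P_\lambda)
\]
Here $\xi=1$ in the core of the patches, $\xi=0$ in the matrix, and $\lambda$ is the competitive advantage of the invader $u$. The interesting case is that in which $u$ wins in the patches and $v$ wins in the matrix. The resident then keeps permanent refuges, and the invader must find its way around them. Stable coexistence states, whose absence is the key to \cite{G1}, can no longer be ruled out.

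Two thresholds are natural: the value of $\lambda$ above which a colony can grow without bound, and the value above which it grows at a positive speed. Between them there could be a range of parameters in which the invasion never stops but keeps slowing down. Whether such a range exists is a basic question about fronts in random media.

Deterministic speeds are known for scalar ignition and some bistable equations in one-dimensional random media \cite{NR,Z}, and for ignition equations in dimension $N\leq3$ \cite{LZ,ZZ}. In these works pinning is excluded by assumption. Pinning has mostly been studied for interface models. Pinned and moving regimes are established in \cite{DDS,CDL,DS}. Criteria for a positive speed are given by Bodineau and Teixeira \cite{BT} and, for forced geometric motions, by Fischer and Ingmanns \cite{FI2}, who also prove homogenization through random obstacles \cite{FI1}. We know of no published result that excludes the intermediate range for a reaction--diffusion equation or system in a multidimensional random medium.

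We exclude it for $(\mathcal P_\lambda)$, in every dimension $N\geq2$, when the patches are spread over a half-space or a smaller convex cone. We also obtain a deterministic spreading speed above the threshold. When the patches are spread over all of $\R^N$, our results above the threshold still hold, but we do not prove confinement all the way up to it.

The proof uses the half-space renormalization of Barsky, Grimmett and Newman \cite{BGN} (see also \cite{BG}), together with sprinkling as in \cite{GM}. Invasion is not carried by paths, however. A partly invaded region need not be able to restart it, and the medium has an influence at all distances. We overcome this with strict barriers, in the manner of Fife and McLeod \cite{FM}, which remain barriers when space is slightly deformed. A nonlinear deformation, reminiscent of Caffarelli's families of subsolutions \cite{Caf}, shows that any front reaching a large patch saturates it. Linear deformations, which only change the intensity of a Poisson process, let us steer the invasion.

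Section 1 contains the hypotheses, the results and some standard tools. Section 2 contains the proofs.

\section{Preliminaries and main results}

\subsection{Preliminaries}

\subsubsection{Conventions}
\begin{itemize}
\item $B(x,R)$ is an open ball, $B_R=B(0,R)$, and $H=\{x_N>0\}$.
\item Vectors of $\R^2$ are ordered componentwise and measured in the maximum norm. We write $\one=(1,1)$, and $Y\ll Y'$ if both inequalities are strict. In inequalities, a scalar $\delta$ stands for $\delta\one$.
\item $C$ and $\kappa$ are large and small positive constants that may change from line to line. They never depend on the realization of the medium.
\end{itemize}

\subsubsection{Hypotheses on the habitat}
Let $N\geq2$ and $d,k,\rho>0$.
\begin{itemize}
\item[$(\mathcal H_1)$] The patch profile $g:[0,\infty)\to[0,1]$ is Lipschitz and non-increasing, with $g=1$ on $[0,\frac12]$ and $g=0$ on $[1,\infty)$.
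\item[$(\mathcal H_2)$] $r_1,r_2:[0,1]\to(0,\infty)$ are Lipschitz, $r_1$ is non-decreasing and $r_2$ is non-increasing.
\item[$(\mathcal H_3)$] $\lambda$ belongs to the interval $I=\left(r_2(0)/k,\ k/r_1(1)\right)$, assumed non-empty.
\end{itemize}
Hypothesis $(\mathcal H_3)$ says that the reaction is bistable at every point.

A \emph{medium} is a function $\xi:\R^N\to[0,1]$ whose Lipschitz constant is at most that of $g$. A set is \emph{full} if $\xi=1$ on it. A locally finite set $\cX$ defines the medium
\[
\xi_\cX(x)=\max_{X\in\cX}g(|x-X|),\qquad\xi_\emptyset=0.
\]
Let $\Pi$ be a Poisson process of intensity $\rho$ in $\R^N$. A \emph{habitat} is a non-empty open convex cone $\Omega$, possibly $\R^N$ itself. The problem in the habitat $\Omega$ is $(\mathcal P_\lambda)$, posed in $\R^N$, with $\xi=\xi_{\Pi\cap\Omega}$.

A \emph{colony} is a solution with $0\leq u,v\leq1$ whose initial datum equals $(0,1)$ outside a compact set. We say that it:
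\begin{itemize}
\item \emph{contains} a ball if its initial datum equals $(1,0)$ there;
\item is \emph{confined} if $\sup_{t\geq0}u(t,x)\to0$ as $|x|\to\infty$;
\item \emph{spreads at speed at most} $c$ if, for all $\delta>0$, $\sup_{|x|\geq(c+\delta)t}u(t,x)\to0$ as $t\to\infty$;
\item \emph{spreads at speed at least} $c$ if, for all $\delta>0$ and all large $t$, the set $\{u(t,\cdot)\geq\frac12\}$ meets every ball $B(x,\delta t)$ with $x\in\Omega$ and $|x|\leq ct$.
\end{itemize}
The last definition leaves room for the refuges of the resident.

\subsection{Two main results and a conjecture}

\begin{thm}\label{thm:1}
Assume $(\mathcal H_1)$--$(\mathcal H_3)$. There exists $\lambda_c\in\overline I$, independent of the habitat, with the following properties.
\begin{enumerate}
\item If $\lambda<\lambda_c$ and $\Omega\neq\R^N$, then almost surely every colony is confined.
\item If $\lambda>\lambda_c$, then in every habitat, $\R^N$ included, there is almost surely a ball such that every colony containing it spreads at a positive speed.
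\end{enumerate}
\end{thm}

\begin{thm}\label{thm:2}
Assume $(\mathcal H_1)$--$(\mathcal H_3)$. There is a deterministic non-decreasing function $c:I\cap(\lambda_c,\infty)\to(0,\infty)$ such that, for every $\lambda>\lambda_c$ and every habitat, almost surely:
\begin{enumerate}
\item every colony spreads at speed at most $c(\lambda)$;
\item there is a ball such that every colony containing it spreads at speed at least $c(\lambda^-)=\lim_{\lambda'\uparrow\lambda}c(\lambda')>0$.
\end{enumerate}
In particular, for all but countably many $\lambda>\lambda_c$, these colonies spread exactly at speed $c(\lambda)$, in every direction of the habitat.
\end{thm}

Let $s_0(\lambda)$ and $s_1(\lambda)$ be the speeds of the bistable waves in the homogeneous media $\xi\equiv0$ and $\xi\equiv1$, counted positively when $u$ invades. Both regimes of Theorem \ref{thm:1} occur in the presence of refuges.

\begin{prop}\label{prop:location}
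Assume $s_0(\lambda)<0<s_1(\lambda)$.
\begin{enumerate}
\item There is $M$ such that, if $\xi=0$ on $B(y,M)$ and initially $(u,v)=(0,1)$ there, then $v(t,y)\geq\frac12$ for all $t\geq0$.
\item If $\rho$ is small, then almost surely every colony is confined, even for $\Omega=\R^N$.
\item If $\rho$ is large, then $\lambda>\lambda_c$.
\end{enumerate}
\end{prop}

\begin{rem}
By \cite{GN1}, the assumption of Proposition \ref{prop:location} holds for large $k$ as soon as
\[
d\,r_2(1)/r_1(1)<\lambda^4<d\,r_2(0)/r_1(0).
\]
\end{rem}

We say nothing about $\lambda=\lambda_c$, and we leave the following open.

\begin{conj}
Theorem \ref{thm:1} (1) also holds for $\Omega=\R^N$, and $c$ is continuous.
\end{conj}

For Bernoulli percolation, the equality of the half-space and whole-space thresholds is due to Grimmett and Marstrand \cite{GM}. Their proof cuts a path at its last exit from an explored set, an operation that has no obvious counterpart here.

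\subsection{A few more preliminaries}

\subsubsection{Cooperative form}
With $U=(u,1-v)$ and $D=\operatorname{diag}(1,d)$, the system reads
\[
\cN_{\lambda,\xi}[U]:=\partial_tU-D\Delta U-F(\lambda,\xi(x),U)=0,
\]
where
\[
F=\left(r_1(\xi)u(1-u)-k\lambda^{-1}uv,\ \ k\lambda uv-r_2(\xi)v(1-v)\right).
\]
We extend $F$ outside $[0,1]^2$ by $F(\pi U)-K_0(U-\pi U)$, where $\pi$ is the projection onto $[0,1]^2$ and $K_0$ is large. Then $F$ is Lipschitz, cooperative, and non-decreasing in $\lambda$ and $\xi$, and the comparison principle holds. Unless they are barriers, all solutions below take values in $[0,1]^2$. We also use the localized comparison principle: if $Y$ and $Y'$ are a bounded subsolution and supersolution in $B(y,R)$, ordered at time $0$, then
\begin{equation}\label{eq:local}
Y(t,x)\leq Y'(t,x)+Ce^{Ct-(R-|x-y|)}.
\end{equation}

The Jacobian matrices of $F$ at $0$ and $\one$ are triangular with negative diagonal. Hence, uniformly for $\xi\in[0,1]$ and for $\lambda$ in a compact subset of $I$, there are unit vectors $p,q\gg0$ and $\eta_0\in(0,\frac18)$ such that, for $0\leq\delta\leq\eta_0$,
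\begin{equation}\label{eq:stable}
\begin{aligned}
F(Y+\delta p)-F(Y)&\leq-\kappa\delta p&&\text{if }|Y|\leq3\eta_0,\\
F(Y+\delta q)-F(Y)&\leq-\kappa\delta q&&\text{if }|Y-\one|\leq3\eta_0.
\end{aligned}
\end{equation}
Barriers built from $e^{-\kappa t}p$ and $\cosh(\kappa x_i)p$ then show that, if a solution satisfies $U\leq\eta_0p$ in $[0,t]\times B(x,R)$, then
\begin{equation}\label{eq:decay}
U(t,x)\leq Ce^{-\kappa R}+Ce^{-\kappa t}\|U(0)\|_{L^\infty(B(x,R))}.
\end{equation}
The same holds for $\one-U$, with $q$ in place of $p$. We fix a smooth map $h$ from $\R^2$ to the segment $[p,q]$, with $h(Y)=p$ for $|Y|\leq2\eta_0$ and $h(Y)=q$ for $|Y-\one|\leq2\eta_0$.

\subsubsection{Homogeneous media}
By \cite{Gardner,KanOn}, in the medium $\xi\equiv j\in\{0,1\}$ there is a wave $\Phi(x\cdot e-s_j(\lambda)t)$ with $\Phi(-\infty)=\one$, $\Phi(+\infty)=0$ and $\Phi'\ll0$. Its speed is unique, and is continuous and increasing in $\lambda$.

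\begin{lem}\label{lem:hom}
Let $j\in\{0,1\}$ and $s=s_j(\lambda)$.
\begin{enumerate}
\item If $s>0$, there are constants $m_0,C_0$, a vector $\Psi^*=\one-\eta_1q$ with $0<\eta_1<\eta_0$, and a Lipschitz function $0\leq\psi\leq\Psi^*$, equal to $\Psi^*$ on $(-\infty,-C_0]$ and to $0$ on $[0,\infty)$, with the following property. For $m\geq m_0$ and $0\leq s'\leq s/2$, the function $\psi(|x|-m-s't)$ is a subsolution as long as $\xi\geq j$ in $B_{m+s't}$.
\item If $s<0$, then for each $\delta>0$ there is $C_\delta$ with the following property. If $\xi\leq j$ and $U(0)=0$ in a half-space, then $U\leq\delta$ for all times at depth at least $C_\delta$ in this half-space.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $|x|$,
\[
\cN_{\lambda,j}[\Phi(|x|-m-s't)]=(s-s')\Phi'-\tfrac{N-1}{|x|}D\Phi'\leq\tfrac s4\Phi'.
\]
Subtract $\eta_1h(\Phi)$. Where $\Phi$ is close to $0$ or $\one$, this gains $\kappa\eta_1$ by \eqref{eq:stable}. Elsewhere it costs $C\eta_1$, and $\Phi'\leq-\kappa$ there. For small $\eta_1$ we obtain a subsolution with a uniform margin. This margin lets us replace $\Phi$ by $\one$ near $-\infty$, with a smooth cutoff. It remains to take the positive part of each component and to translate.

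(2) Likewise, $\Phi(x\cdot e-a)+\delta'h(\Phi)$ is a stationary supersolution for the medium $j$ when $\delta'$ is small. It is at least $\one$ for $x\cdot e\leq a-C$, and there $F$ does not depend on the medium. Choosing $a$ suitably gives the claim.
\end{proof}

\subsubsection{Seeds}\label{sec:seeds}
Let $I_0=[\lambda_\flat,\lambda_\sharp]\subset I$ with $s_1(\lambda_\flat)>0$. Take $\psi$ from Lemma \ref{lem:hom} with $j=1$ and $\lambda=\lambda_\flat$; it serves for all $\lambda\in I_0$. Set $\Psi_m(x)=\psi(|x|-m)$.

For $m\geq m_0$, a solution $U$ \emph{occupies} $B(y,m)$ at time $t$ if this ball is full and $U(t)\geq\Psi_m(\cdot-y)$. By Lemma \ref{lem:hom}:
\begin{itemize}
\item[(O1)] the ball then remains occupied, and so does every ball of radius at least $m_0$ contained in $B(y,m-C_0)$;
\item[(O2)] if $m'\geq m$ and $B(y,m')$ is full, then $U$ occupies it at time $t+C(m'-m)$.
\end{itemize}

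If $B(y,m)$ is full, the \emph{seed solution} from this ball is the solution $W$ with $W(0)=\Psi_m(\cdot-y)$. It is non-decreasing in time. Its \emph{active sets} are
\[
\cA(t)=\{x:\ W(t,x)\not\leq\eta_0p\},\qquad\cA=\bigcup_{t\geq0}\cA(t).
\]
Since $\eta_0p$ is a supersolution, every connected component of $\cA(t)$ meets $B(y,m)$. By \eqref{eq:decay},
\begin{equation}\label{eq:tails}
W(t,x)\leq Ce^{-\kappa\dist(x,\cA(t))},\qquad\one-W(t)\leq Ce^{-\kappa t}+Ce^{-\kappa m}\ \text{ in }B(y,\tfrac34m).
\end{equation}
By Schauder estimates, $\partial_tW$, $\nabla W$ and $\nabla^2W$ are bounded for $t\geq1$, uniformly in $m$ and $\xi$.

Given $\cX$, we write $W[\lambda,\cX,m]$ for the seed solution from $B_m$ in the medium $\max\left(\xi_\cX,\ g((|x|-m)^+)\right)$, in which a full ball has been planted. It is non-decreasing with respect to $\cX$.

\subsubsection{Results from percolation}
\begin{itemize}
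\item[(R1)] Increasing events of a Poisson process are positively correlated \cite{LP}. Hence, if $E_1,\dots,E_n$ are increasing and $\PP(\bigcup E_i)\geq1-\gamma$, then $\max_i\PP(E_i)\geq1-\gamma^{1/n}$.
\item[(R2)] There is $p_0<1$ with the following property. Consider oriented site percolation of parameter $p_0$ on $\{(i,n):i+n\text{ even}\}$. For each $\gamma>0$ there is $i_0$ such that, for all large even $n$, an open path joins $\{|i|\leq i_0\}\times\{0\}$ to $\{|i|\leq i_0\}\times\{n\}$ with probability at least $1-\gamma$. This follows from the complete convergence theorem \cite{Dur}.
\item[(R3)] Consider a stationary field of good sites in $\Z^N$, with a given finite range of dependence and density close enough to $1$. It has a unique infinite cluster $\cC$. Let $\tilde z$ be the site of $\cC$ nearest to $z$, with ties broken lexicographically, and let $\dist_\cC$ be the graph distance in $\cC$. Then $|\tilde0|$ and $\dist_\cC(\tilde0,\tilde z)$ are integrable. Almost surely, for large $n$ and $|z|,|z'|\leq n$,
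\[
|\tilde z-z|\leq\log^2n,\qquad\dist_\cC(\tilde z,\tilde z')\leq C(|z-z'|+\log^2n),
\]
and the $*$-connected components of $\Z^N\setminus\cC$ that meet $B_n$ have diameter at most $\log^2n$. These are standard Peierls estimates; see \cite{AP,LSS}.
\end{itemize}

\section{Linear invasion above the threshold}

\subsection{Aim: a block construction}

Let $\lambda_c$ be the infimum of those $\lambda\in I$ for which, with positive probability, some colony in the habitat $H$ is not confined. We set $\lambda_c=\sup I$ if there is no such $\lambda$. By comparison, only the countably many colonies with $U(0)=\one$ in $B_n$ and $U(0)=0$ elsewhere matter, and non-confinement has positive probability for every $\lambda>\lambda_c$. Any habitat other than $\R^N$ lies in a half-space, so Theorem \ref{thm:1} (1) follows by isotropy.

The task is to turn mere unboundedness into linear growth. We first show that a slightly stronger invader can reproduce any invasion, with seeds along the way and in a slightly deformed medium. We then use this to cross boxes, to connect distant seeds, and finally to build a supercritical network of seeds.

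From now on, all values of $\lambda$ lie in an arbitrary compact interval $I_0=[\lambda_\flat,\lambda_\sharp]\subset I$ with $\lambda_\flat>\lambda_c$. By Lemma \ref{lem:hom} (2), $s_1\geq0$ above $\lambda_c$. As $s_1$ is increasing, $s_1(\lambda_\flat)>0$, and Subsection \ref{sec:seeds} applies.

\subsection{Strict barriers}

Increasing $\lambda$ helps only where both species are present. We check that this is the case throughout the front.

\begin{lem}\label{lem:vacuum}
There are $t_1\geq1$ and $\kappa>0$ such that every seed solution $W=(u,1-v)$ satisfies $uv\geq\kappa$ at each point where $t\geq t_1$, $|W|\geq\eta_0$ and $|W-\one|\geq\eta_0$.
\end{lem}

\begin{proof}
Take seed solutions $W_n$ and points $(t_n,x_n)$ with $t_n\to\infty$. Up to extraction, the translates $W_n(t_n+\cdot,x_n+\cdot)$ converge to an entire solution $(u,1-v)$. It suffices to prove that $u(0,0)=0$ implies $v(0,0)=1$, and that $v(0,0)=0$ implies $u(0,0)=1$.

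Suppose $u(0,0)=0$. By the strong maximum principle, $u(0,\cdot)=0$. By monotonicity in time, $u_n\to0$ uniformly in $[0,t_n]\times B(x_n,R_n)$ for some $R_n\to\infty$. Also $v_n(0,\cdot)\geq\eta_1q_2>0$. Small multiples of the Dirichlet eigenfunction of a large fixed ball are subsolutions of the equation of $v_n$, so $v_n\geq\kappa$ in $[0,t_n]\times B(x_n,R_n/2)$. For $t\leq0$, $v$ is thus an ancient solution of a logistic equation, bounded away from $0$. Hence $v=1$.

Suppose $v(0,0)=0$. Then $v=0$ for $t\leq0$. By the first case and a diagonal argument, $\inf_{t\leq0}u>0$. Hence $u=1$ for $t\leq0$, for the same reason.
\end{proof}

\begin{lem}\label{lem:strict}
Let $\lambda'<\lambda''$, and let $\delta>0$ be small enough, depending on $\lambda''-\lambda'$. For $t\geq t_1$:
\begin{enumerate}
\item if $W$ is a seed solution for $(\lambda',\xi)$, then $\cN_{\lambda'',\xi}[W-\delta h(W)]\leq-\kappa\delta$;
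\item if $W$ is a seed solution for $(\lambda'',\xi)$, then $\cN_{\lambda',\xi}[W+\delta h(W)]\geq\kappa\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Where $W$ is at distance less than $2\eta_0$ from $0$ or $\one$, $h(W)$ is locally constant and \eqref{eq:stable} applies. Elsewhere, the term $\delta h(W)$ creates an error $O(\delta)$, while by Lemma \ref{lem:vacuum}
\[
F(\lambda'',\xi,W)-F(\lambda',\xi,W)\geq\kappa(\lambda''-\lambda').\qedhere
\]
\end{proof}

As a first consequence, the medium far from the active set is irrelevant.

\begin{cor}\label{cor:dom}
Let $\lambda_0<\lambda_1$ and $\delta>0$. There are $R_0$, $m_1$ and $t_2$ with the following property. Let $W$ be a seed solution from $B_m$ for $(\lambda_1,\xi)$, with $m\geq m_1$. Let $\tilde\xi$ be a medium such that $\tilde\xi\leq\xi$ within distance $R_0$ of $\cA$. Then every solution $U$ for $(\lambda_0,\tilde\xi)$ with $U(0)$ supported in $B_{m/2}$ satisfies $U(t)\leq W(t+t_2)+\delta$ for all $t\geq0$.
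\end{cor}

\begin{proof}
We may assume that $\delta$ is small. Let $V=W+\delta h(W)$. Within distance $R_0$ of $\cA$, Lemma \ref{lem:strict} gives $\cN_{\lambda_0,\tilde\xi}[V]\geq0$. Elsewhere $|W|\leq Ce^{-\kappa R_0}$, so by \eqref{eq:stable}, for $R_0$ large,
\[
\cN_{\lambda_0,\tilde\xi}[V]=F(\lambda_1,\xi,W)-F(\lambda_0,\tilde\xi,W+\delta p)\geq\kappa\delta-C|W|\geq0.
\]
By \eqref{eq:tails}, $V(t_2)\geq\one$ in $B_{m/2}$ if $t_2$ and $m$ are large. The comparison principle concludes.
\end{proof}

\subsection{Deformation and nucleation}

The next proposition is the analytic core of the proof. It is essential that $\eps$ does not depend on $m$ or $M$.

\begin{prop}\label{prop:transfer}
Let $\lambda_1<\lambda$. There are $\eps\in(0,\frac1{10})$ and $m_2$ such that, for every $M>0$, there are $R\geq M$ and $T_0$ with the following property.

Let $m\geq m_2$ and $W=W[\lambda_1,\cX,m]$. Let $A$ be an affine map whose linear part is within $\eps$ of an orthogonal matrix. Let $U$ be a solution for $(\lambda,\xi')$, with $\xi'\geq\xi_{A\cX}$, that occupies $B(A0,2m)$ at time $0$. Assume that
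\[
x\in\cA(t),\qquad|x|\geq3(R+m),\qquad\xi'=1\ \text{ in }B(Ax,R).
\]
Then, at time $t+T_0$, $U$ occupies every ball of radius at least $m_0$ contained in $B(Ax,M)$.
\end{prop}

\begin{proof}
We may replace $U$ by the seed solution from $B(A0,2m)$, so that $U$ is non-decreasing in time. Let $\xi$ be the medium of $W$, and $y=Ax$.

\emph{Step 1: a deformed subsolution.} Fix a small $\delta$ as in Lemma \ref{lem:strict}, and set
\[
V(t',x')=(W-\delta h(W))(t'+t_1,A^{-1}x').
\]
We have $\xi'\circ A\geq\xi-C\eps$, and the deformation changes the Laplacian by $O(\eps)$. So for small $\eps$ there is $\nu>0$, independent of $m$, such that $\cN_{\lambda,\xi'}[V]\leq-\nu$. A fortiori $\cN_{\lambda,1}[V]\leq-\nu$.

We have $V\leq\one-\kappa\delta$. By \eqref{eq:local}, for $m$ large, $V(0)\leq-\kappa\delta$ outside $B(A0,\frac32m)$, and in particular in $B(y,R)$. By \eqref{eq:tails}, $U(t_2)\geq V(0)$ for some $t_2$ independent of $m$. Hence $U(t_2+\cdot)\geq V$.

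\emph{Step 2: the local supremum of $V$ is supercritical.} Let $Z(\sigma)\in\R^2$ be the componentwise maximum of $V$ over $[0,t]\times\overline B(y,\sigma)$. It is bounded and non-decreasing in $\sigma$. Given $\gamma>0$, there is therefore $\sigma\in[1,C/\gamma]$ such that $Z(\sigma+1)\leq Z(\sigma)+\gamma$. Write $Z=Z(\sigma)$; we will take $R>\sigma+1$.

Let $\chi\geq0$ be smooth, equal to $0$ on $B(y,\sigma)$ and to $1$ on $\partial B(y,\sigma+1)$, with $|\Delta\chi|\leq C$. For $i\in\{1,2\}$, maximize $V_i-2\gamma\chi$ over $[0,t]\times\overline B(y,\sigma+1)$. The maximum is at least $Z_i$, so it is not attained on the lateral boundary. There are two cases.
\begin{itemize}
\item It is attained at a positive time. At that point $\partial_tV_i\geq0$, $\Delta V_i\leq C\gamma$, $V\leq Z+\gamma$ and $V_i\geq Z_i$. By cooperativity, $F_i(\lambda,1,Z)\geq\nu-C\gamma$.
\item It is attained at time $0$. Then $Z_i\leq-\kappa\delta$, and the definition of the extension gives $F_i(\lambda,1,Z)\geq\kappa\delta$.
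\end{itemize}
Fixing $\gamma$ small, we obtain $F(\lambda,1,Z)\geq\nu'$ for a constant $\nu'>0$.

Since $x$ is active, $Z$ has a positive component. If $Z_1\leq0<Z_2$, then $F_2(\lambda,1,Z)\leq0$. If $Z_2\leq0<Z_1$, then $F_1(\lambda,1,Z)<0$. Thus $Z\in(0,1)^2$.

In $(0,1)^2$, the inequality $F\gg0$ forces $Z$ to lie strictly above the coexistence equilibrium. The solution of $Z'=F(\lambda,1,Z)$ issued from $Z$ therefore increases to $\one$. By compactness of $\{F\geq\nu'\}\cap[0,1]^2$, it exceeds $\frac12(\one+\Psi^*)$ at a time $T_1$ that depends only on $\nu'$ and $\lambda$.

\emph{Step 3: spreading the supremum over a large ball.} Let $M'\geq M$. Let $\zeta:\R^N\to[0,1]$ be smooth, supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. For $|b|\leq\sigma+M'$, set
\[
V^b(t',x')=V\left(t',\ x'+\zeta\left(\tfrac{x'-y}R\right)b\right).
\]
Then $\cN_{\lambda,1}[V^b]\leq-\nu+C|b|/R$. For $R$ large, $V^b$ is thus a subsolution in the full ball $B(y,R/2)$. It equals $V$ on the boundary of this ball and is negative at time $0$. Hence $V^b\leq U(t_2+\cdot)$ there.

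Taking the supremum over $b$ and over $t'\leq t$ gives $U(t_2+t)\geq Z$ in $B(y,M')$. If $M'$ is large enough, \eqref{eq:local} and Step 2 yield $U(t_2+t+T_1)\geq\Psi^*$ in $B(y,M)$. This proves the claim with $T_0=t_2+T_1$.
\end{proof}

\subsection{Crossing a box}

Until the proof of the theorems, we fix
\[
\lambda_c<\lambda_0<\lambda_1<\lambda,\qquad s_0(\lambda_1)\neq0,
\]
and we take $\eps$ from Proposition \ref{prop:transfer}. Using independent marks, we split $\Pi$ into independent Poisson processes $\Pi_1,\dots,\Pi_4$ of positive intensities, that of $\Pi_1$ being $\rho(1+\eps/4)^{-N}$.

Let $\theta=1+\eps/2$. Fix $\eps'\in(0,10^{-3})$ so small that, whenever a matrix $G$ is within $4\eps'$ of an orthogonal matrix, $\theta G$ is within $\eps$ of it and $|\det\theta G|\geq(1+\eps/4)^N$. The preimage of $\Pi_1$ under $\theta G$ then has intensity at least $\rho$.

Let $\Lambda=(-1,1)^{N-1}\times(0,\frac12)$, and let $\Gamma$ be the union of its closed top and lateral faces. Cover $\Gamma$ by finitely many \emph{caps}: closed sets of diameter at most $\eps'/100$, each contained in one face. Their number depends only on $\eps'$ and $N$.

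In the next lemma, $\cX$ and $\cY$ are independent Poisson processes, with intensities $\rho$ and that of $\Pi_2$ respectively. We denote by $\cA_l(t)$ and $\cA_l$ the active sets of $W[\lambda_1,\cX\cap l\Lambda,m]$. Given $R_1$, we take $R$ and $T_0$ from Proposition \ref{prop:transfer} with $M=2m+2R_1$, and set $R_2=2R+4R_1$. A point $z$ is \emph{open} if every point of $B(z,R_2)$ is within distance $\frac14$ of $\cY$.

\begin{lem}\label{lem:exit}
For every $\eta>0$ there are $m\geq m_2$, $R_1$, $J$ and $R'$ such that, for every large $L$, the following holds with $l_j=L+jR'$. There are a time $T$, a cap $\Sigma$ and finite sets $\Sigma_j\subset l_j\Sigma$ such that the increasing event
\[
\left\{\text{for some }1\leq j\leq J,\text{ an open point of }\Sigma_j\text{ lies within }R_1\text{ of }\cA_{l_j}(T)\right\}
\]
has probability at least $1-\eta$.
\end{lem}

\begin{proof}
Let $\gamma>0$. We claim that, for suitable $R_1$ and large $m$, with probability at least $1-\gamma$,
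\begin{equation}\label{eq:reach}
\dist(\cA_l,l\Gamma)<R_1-1\qquad\text{for all }l\geq m.
\end{equation}
If $s_0(\lambda_1)>0$, then \eqref{eq:tails} and Lemma \ref{lem:hom} (1) with $j=0$ give $\cA_l=\R^N$ for large $m$. So assume $s_0(\lambda_1)<0$. By Lemma \ref{lem:hom} (2), $\cA_l$ then stays within distance $C$ of the convex hull of $l\Lambda\cup B_m$.

Since $\lambda_0>\lambda_c$, there are $\delta>0$ and an initial datum such that, with positive probability, the corresponding colony for $(\lambda_0,\xi_{\cX\cap H})$ satisfies
\[
\limsup_{|x|\to\infty}\ \sup_tu(t,x)>\delta.
\]
Horizontal translations act ergodically, because $N\geq2$. So for large $m$, with probability at least $1-\gamma$, this holds for a translate of the datum supported in $B_{m/2}$.

On this event, suppose that $\cA_l$ is at distance more than $R_0+1$ from $H\setminus l\Lambda$. Corollary \ref{cor:dom} then bounds the colony by $W+\delta$. As $\cA_l$ is bounded, \eqref{eq:tails} gives a contradiction. Hence some point of $H\setminus l\Lambda$ is within bounded distance of $\cA_l$. It is then within bounded distance of the convex hull above, and so of $l\Gamma$. This proves \eqref{eq:reach}.

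Take $R'=4R_2+5$ and, for each cap, a finite $1$-dense subset $\Sigma_j$ of $l_j\Sigma$. On the event \eqref{eq:reach}, choose for each $j$, as a function of $\cX$, a point of one of these sets within $R_1$ of $\cA_{l_j}$. These $J$ points are at mutual distances greater than $2R_2+2$. Given $\cX$, they are therefore open independently, with the same positive probability. For $J$ large, one of them is open with probability at least $1-\gamma$.

Replacing $\cA_{l_j}$ by $\cA_{l_j}(T)$, with $T$ large, costs at most another $\gamma$. The union over all caps of the events in the statement thus has probability at least $1-3\gamma$. The number of caps does not depend on $\gamma$, so (R1) concludes.
\end{proof}

We take $L$ so large that $JR'+R_2+m\leq\eps'L/(100\sqrt N)$ and $L/2-R_1\geq3(R+m)$.

Let $A=x+\theta G$, with $G$ within $4\eps'$ of an orthogonal matrix. An \emph{$A$-step} is the following exploration. Pull back $\Pi_1$ and $\Pi_2$ by $A$, and test the condition of Lemma \ref{lem:exit} for $j=1,2,\dots$ in turn. Stop at the first success, at a point $z\in\Sigma_j$ say, and return $Az$. The step has three properties.
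\begin{itemize}
\item It succeeds with probability at least $1-\eta$, since the event is increasing and the pulled-back intensities are large enough.
\item It has examined $\Pi_1$ only in the box $A(l_j\Lambda)$, on whose boundary $Az$ lies, and $\Pi_2$ only within distance $L/10$ of $Az$.
\item If a solution occupies $B(x,2m)$ at time $t$, and its medium includes the patches centered at the examined points, then it occupies $B(Az,2m)$ at time $t+T+T_0$. This is Proposition \ref{prop:transfer}.
\end{itemize}

We do not know on which face the cap $\Sigma$ lies. The next lemma shows that the invasion can be steered in either case, without ever examining a region twice.

\begin{lem}\label{lem:move}
There are a vector $w$ with $L/2\leq|w|\leq C_1L$, where $C_1$ depends only on $N$, and sets $Q_1,Q_2\subset\R^N$ with the following property. For every $x$ and every $|a|\leq\eps'L$, there is a \emph{move}, made of one or two steps, that starts at $x$ and satisfies:
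\begin{enumerate}
\item for $i=1,2$, it examines $\Pi_i$ only in $B(x,C_1L)\setminus(x+Q_i)$;
\item with probability at least $1-2\eta$ it succeeds, and returns a point $x'$ with $|x'-x-w-a|\leq\eps'L/4$;
\item in that case, $x'+Q_i$ contains both $x+Q_i$ and the region in which $\Pi_i$ was examined.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x=0$ and a point $w^1\in\theta L\Sigma$. A successful $\theta G$-step returns a point within $\eps'L/20$ of $Gw^1$.

\emph{The cap lies on the top face.} Use one step, with $G=\mathrm{Id}+a\otimes e_N/w^1_N$. This matrix preserves the family of horizontal hyperplanes, and $Gw^1=w^1+a$. Take
\[
w=w^1,\qquad Q_1=\{y_N\leq0\},\qquad Q_2=\{y_N\leq L/4\}.
\]

\emph{The cap lies on a lateral face.} By symmetry we may assume that this face is $\{y_1=1\}$. Let $S$ exchange $e_1$ and $e_N$. Make a first step with
\[
G_1=\mathrm{Id}+\frac{(a-a_Ne_N)\otimes e_1}{\theta L}.
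\]
From the point $x''$ it returns, make a second step with
\[
G_2=\left(\mathrm{Id}+\frac{a_Ne_N\otimes e_N}{\theta L}\right)S.
\]
Then $G_1w^1+G_2w^1=w+a$, with $w=w^1+Sw^1$. We have $x''_1\geq0.9L$, $x'_1\geq x''_1$ and $x'_N\geq0.9L$. The two boxes lie respectively in
\[
\{0<y_N<0.6L,\ y_1<x''_1\}\qquad\text{and}\qquad\{x''_1<y_1<x''_1+0.6L,\ y_N<x'_N\}.
\]
In particular they are disjoint. Moreover, $y_1+y_N$ increases by at least $0.9L$ at each step, so the two steps examine disjoint parts of $\Pi_2$. The three claims follow with
\[
Q_1=\{y_N\leq0,\ y_1\leq0.8L\},\qquad Q_2=\{y_1+y_N\leq L/4\}.\qedhere
\]
\end{proof}

\subsection{A network of seeds}

\begin{prop}\label{prop:connect}
For every $\gamma>0$ there are arbitrarily large $M$, and constants $\ell_0$ and $C$, with the following property. Whenever $|y-y'|\geq\ell_0$, there is an event $E(y,y')$, of probability at least $1-\gamma$, that depends only on $\Pi_1$ and $\Pi_2$ in $B(y,4|y-y'|)$ and on which the following holds.

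Consider any medium that includes these patches and in which $B(y',3M)$ is full. A solution that occupies $B(y,M)$ at time $t$ occupies $B(y',M)$ at time $t+C|y-y'|$.
\end{prop}

\begin{proof}
Fix an integer $K>4(C_1+1)/\eps'$, and then $\eta$ with $1-8K\eta\geq p_0$. Apply Lemmas \ref{lem:exit} and \ref{lem:move} with this $\eta$. By translation and isotropy, we may assume that $y=0$ and that $y'$ is a positive multiple of $w$.

Let $b\perp w$ with $|b|=\eps'L/2$. By Lemma \ref{lem:move}, a sequence of moves can follow any sequence of points with increments $w\pm b$, staying within $\eps'L/4$ of it: each move corrects the error of the previous one through the choice of $a$. By (1) and (3) of that lemma, each move of such a \emph{track} examines only regions that the track has not examined before.

Place the nodes of an oriented lattice at $2K(nw+ib)$, with $i+n$ even. Cut each edge at its midpoint into two \emph{half-edges} of $K$ moves. Two disjoint half-edges are at distance at least $K|b|>2(C_1+1)L$. Moves along them therefore examine disjoint regions.

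We explore the nodes generation by generation. A node is \emph{reached} if we have a starting point $x$ within $\eps'L/4$ of the midpoint of one of its incoming edges. For each reached node, select one such $x$. Run two tracks of $2K$ moves from $x$, through the node, to the midpoints of its two outgoing edges. If both succeed, declare the node open; its two children are then reached.

The two tracks may overlap each other, but neither meets a region examined for an earlier node. Indeed, among the half-edges used earlier, only the one ending near $x$ touches the three half-edges now in use. It was followed by a single track, which succeeded, so everything examined along it lies in $x+Q_1$ or $x+Q_2$ respectively. By a union bound, the node is open with conditional probability at least $1-8K\eta\geq p_0$. The reached nodes thus dominate oriented site percolation of parameter $p_0$.

Take $i_0$ from (R2), and $M$ much larger than $i_0KL$. Start with the nodes $|i|\leq i_0$ of generation $0$. The balls of radius $2m$ at their incoming midpoints are occupied at time $t$, by (O1). Choose an even $n$ with $|2Knw-y'|\leq4K|w|$; it is large if $\ell_0$ is. Let $E(y,y')$ be the event that a node $|i|\leq i_0$ of generation $n$ is reached. By (R2), it has probability at least $1-\gamma$. For large $\ell_0$, the exploration stays in $B(y,4|y-y'|)$.

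On this event, a ball $B(x,2m)$ with $|x-y'|\leq M/2$ is occupied at time $t+4Kn(T+T_0)$. By (O2), $B(x,2M)$ is occupied a time $CM$ later, and so is $B(y',M)$ by (O1).
\end{proof}

Tile $\R^N$ with the cubes $\ell z+[0,\ell)^N$, where $z\in\Z^N$ and $\ell$ is a large integer. Let $y_z$ be the first integer point within $\ell/8$ of the center of the cube $z$, if there is one, such that $\Pi_3$ alone makes $B(y_z,3M)$ full. Call $z$ \emph{good} if $y_z$ exists and $E(y_z,y_{z'})$ holds for every neighbor $z'$ for which $y_{z'}$ exists.

The field of good sites is stationary, and its range of dependence is bounded in terms of $N$ alone. Since $\Pi_3$ is independent of $\Pi_1$ and $\Pi_2$, its density is close to $1$ if we take $\gamma$ small and then $\ell$ large. We fix these parameters so that (R3) applies.

We say that a solution \emph{occupies the site} $z\in\cC$ if it occupies $B(y_z,M)$. Occupation travels along any path of good sites, in both directions and in bounded time per edge. It uses only the points of $\Pi_1\cup\Pi_2\cup\Pi_3$ near the path.

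The last process, $\Pi_4$, ensures that any invasion of lower strength sets off this network.

\begin{lem}\label{lem:trigger}
Let $\lambda'<\lambda$. Let $\cX$ and $A$ be functions of $\Pi\setminus\Pi_4$, with $A$ and $m$ admissible in Proposition \ref{prop:transfer} for the pair $(\lambda',\lambda)$. For $x\in\Z^N$, let $t_x$ be the first integer time at which the active set of $W[\lambda',\cX,m]$ meets $x+[0,1]^N$.

Almost surely, for all but finitely many $x$ with $t_x<\infty$, there is $z\in\cC$ with $|\ell z-Ax|\leq C\log^4|x|$ and the following property. Consider any medium that includes the patches centered at $A\cX$ and at $\Pi\cap B(Ax,C\log^4|x|)$. A solution with parameter $\lambda$ that occupies $B(A0,2m)$ at time $0$ occupies the site $z$ at time $t_x+C$.
\end{lem}

\begin{proof}
Condition on $\Pi\setminus\Pi_4$, and let $|x|$ be large with $t_x<\infty$. Every component of $\cA(t_x)$ meets $B_m$, so $\cA(t_x)$ contains a path of diameter $\log^4|x|$ starting in $x+[0,1]^N$. By (R3), its image under $A$ contains at least $\kappa\log^2|x|$ points that lie in cubes of $\cC$ and are at mutual distances at least $\log^2|x|$.

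Take $R$ from Proposition \ref{prop:transfer}, with $2\sqrt N\ell+M$ in place of $M$. The process $\Pi_4$ makes the balls of radius $R$ around these points full independently, with a fixed positive probability. The probability that none of them is full is at most $e^{-\kappa\log^2|x|}$, which is summable in $x$. The Borel--Cantelli lemma and Proposition \ref{prop:transfer} conclude.
\end{proof}

\subsection{The spreading speed}

Define $c(\lambda)$ as the infimum of the numbers $c\geq0$ such that, almost surely, every colony in the habitat $\R^N$ spreads at speed at most $c$. This function is non-decreasing, and finite by comparison with the linear equation $\partial_tu=\Delta u+r_1(1)u$. Theorem \ref{thm:2} (1) holds in every habitat by comparison.

In the medium $\xi_\Pi$ and with parameter $\lambda$, let $\tau(z,z')$ be the time that the seed solution from $B(y_{\tilde z},M)$ needs to occupy the site $\tilde z'$. It is stationary and subadditive, and $\tau(z,z')\leq C\dist_\cC(\tilde z,\tilde z')$. By Kingman's theorem \cite{King}, $\tau(0,nz)/n$ converges almost surely and in $L^1$ to a constant $\mu(z)$. By (R3), $\mu$ extends to a Lipschitz, positively homogeneous function on $\R^N$, and almost surely
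\begin{equation}\label{eq:shape}
\tau(0,z)=\mu(z)+o(|z|)\qquad\text{as }|z|\to\infty.
\end{equation}
Set
\[
c_*=\ell\,\big/\max_{|e|=1}\mu(e)\in(0,\infty].
\]

\begin{prop}\label{prop:upper}
We have $c(\lambda_0)\leq c_*$.
\end{prop}

\begin{proof}
Let $A$ be the dilation by $1+\eps/4$ and $\cX=A^{-1}\Pi_1$, which has intensity $\rho$. Consider $W=W[\lambda_1,\cX,m]$, with $m$ large.

Suppose that $B(y_{\tilde0},M)\subset B_m$ and that $\Pi_4$ makes $B_{6m}$ full. By (O1) and (O2), the seed solution from $B(y_{\tilde0},M)$ then occupies $B_{2m}$ in finite time. Lemma \ref{lem:trigger} and \eqref{eq:shape} give
\begin{equation}\label{eq:tx}
t_x\geq\mu(Ax/\ell)-o(|x|)\geq\mu(x)/\ell-o(|x|).
\end{equation}
This conclusion does not involve $\Pi_4$, and the condition on $\Pi_4$ is an independent event of positive probability. So \eqref{eq:tx} holds almost surely on $\{B(y_{\tilde0},M)\subset B_m\}$. Enlarging $m$ by at least $C_0$ increases $W$, so it holds almost surely for every $m$.

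The law of $W$ is invariant under rotations. Apply \eqref{eq:tx} in a narrow cone around a direction that maximizes $\mu$, and rotate this cone finitely many times. For every $c>c_*$ we get, almost surely, $\cA(t)\subset B_{ct}$ for large $t$.

Finally, by Corollary \ref{cor:dom}, any colony for $(\lambda_0,\xi_\cX)$ is bounded by $W(\cdot+t_2)+\delta$. Here $\delta$ is arbitrarily small if $m$ is large. With \eqref{eq:tails}, this proves the claim.
\end{proof}

Given a habitat $\Omega$, an \emph{interior cone} is a closed convex cone contained in $\Omega\cup\{0\}$, with non-empty interior and containing no line.

\begin{prop}\label{prop:lower}
In any habitat $\Omega$, the following holds almost surely.
\begin{enumerate}
\item There is $z_0\in\cC$ such that $\Pi_3\cap\Omega$ makes $B(y_{z_0},3M)$ full, and any solution that occupies $z_0$ eventually occupies infinitely many sites of an interior cone. This remains true in the medium generated by $(\Pi_1\cup\Pi_2\cup\Pi_3)\cap\Omega$.
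\item Any colony that occupies infinitely many sites of an interior cone spreads at speed at least $c$, for every $c<c_*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega'$ be an interior cone, and let $z,z'\in\cC\cap\Omega'$ be far from the origin. Apply (R3) to points spaced logarithmically along $[z,z']$. This joins $z$ to $z'$ by a path of good sites that stays within logarithmic distance of the segment. Along the segment, the distance to the complement of $\Omega$ is at least proportional to the distance to the origin. So the path uses only points in $\Omega$. This proves (1).

If $\Omega\neq\R^N$, any two interior cones lie in a third. If $\Omega=\R^N$, all paths may be used. In both cases, a colony as in (2) eventually occupies all but finitely many sites of $\cC$ in every interior cone.

Fix $z\in\Z^N\cap\Omega$ with $z\neq0$, and $\delta>0$. Choose $n$ so large that $\EE\tau(0,nz)+2\leq n(\mu(z)+\delta)$. Let $\tau_r$ be the passage time $\tau(0,nz)$ computed with the patches of $\Pi\cap B_r$ only. By the strong maximum principle, one time unit after a ball has been occupied, the solution exceeds the corresponding translate of $\Psi_M$ strictly on the closed ball. By \eqref{eq:local}, it follows that $\tau_r\leq\tau(0,nz)+1$ for all large $r$.

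Set $\tau'=\tau(0,nz)+1$ when this inequality holds, and $\tau'=C\dist_\cC(\tilde0,\widetilde{nz})$ otherwise. By dominated convergence, we can fix $r$ such that $\EE\tau'\leq n(\mu(z)+\delta)$. Occupation passes from $\tilde0$ to $\widetilde{nz}$ in time $\tau'$, and uses only the points of $\Pi$ in a ball whose radius is integrable.

Now translate this link by $inz$, $i\in\mathbb N$. The radii of the translates are $o(i)$, so all but finitely many links use only points in $\Omega$. By Birkhoff's theorem, the colony occupies $\widetilde{inz}$ by time $in(\mu(z)+\delta)+o(i)$. Since $\delta$ is arbitrary, occupation advances along the ray through $z$ at speed at least $\ell|z|/\mu(z)\geq c_*$, with gaps of sublinear size.

Occupied balls remain occupied, and $u\geq\frac12$ at their centers. As rational directions are dense in $\Omega$, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
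Let $\lambda>\lambda_c$. A colony containing $B(y_{z_0},M)$ occupies $z_0$. Proposition \ref{prop:lower} therefore gives Theorem \ref{thm:1} (2). It also gives $0<c_*\leq c(\lambda)$, so the function $c$ is positive.

By Proposition \ref{prop:upper}, such a colony spreads at speed at least $c(\lambda_0)$, and $\lambda_0$ can be taken arbitrarily close to $\lambda$. To prove Theorem \ref{thm:2} (2), it remains to find one ball that works for all $\lambda_0$.

Fix $\lambda'\in(\lambda_c,\lambda)$ and carry out the whole construction with $\lambda'$ in place of $\lambda$. Choose its radius $M'$ larger than the constant $m_2$ of the pair $(\lambda',\lambda)$. Let $\Pi'$ be the union of its first three processes, and let $y$ be the center given by Proposition \ref{prop:lower} (1). Then $B(y,3M')$ is full. With $\cX=(\Pi'\cap\Omega)-y$ and $Ax=x+y$, the solution $W[\lambda',\cX,M']$ is active at arbitrarily distant points $x$ such that $Ax$ lies in a fixed interior cone.

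Now take a sequence $\lambda_0\uparrow\lambda$. For each term, carry out the construction for $\lambda$ with $\Pi_4\subset\Pi\setminus\Pi'$; this is possible because the intensity of $\Pi_4$ may be as small as we wish. By Lemma \ref{lem:trigger}, every colony containing $B(y,2M')$ occupies infinitely many sites of the new network in an interior cone. By Propositions \ref{prop:upper} and \ref{prop:lower} (2), it spreads at speed at least $c(\lambda_0)$. Hence it spreads at speed at least $c(\lambda^-)$.

Finally, a monotone function has at most countably many discontinuities.
\end{proof}

\subsection{Location of the threshold}

\begin{proof}[Proof of Proposition \ref{prop:location}]
Apply Lemma \ref{lem:hom} (1) in the matrix, with the two species exchanged. It gives $M$ such that, if $\xi=0$ and $U(0)=0$ in $B(y,M)$, then $U\leq\eta_0p$ in $B(y,\sqrt N)$ for all times. This proves (1).

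If $\rho$ is small, the unit cubes at distance more than $M+1$ from $\Pi$ form a field with finite range of dependence and density close to $1$. By a Peierls argument, every compact set is almost surely enclosed by a bounded shell of such cubes. Given a colony, choose a shell at distance more than $M$ from the support of $U(0)$ and enclosing it. Then $U\leq\eta_0p$ on the shell for all times, and also outside it by comparison. By \eqref{eq:decay}, the colony is confined. This proves (2).

For (3), choose $\lambda'<\lambda$ with $s_1(\lambda')>0$. If $\rho$ is large, the sites $z\in\Z^N$ for which $\Pi\cap H$ makes $B(z,m_0+C_0+1)$ full contain an infinite cluster. By (O1) and (O2), occupation of $B(z,m_0)$ passes from each such site to its neighbors in the cluster. Some colony is therefore not confined at $\lambda'$, and $\lambda>\lambda'\geq\lambda_c$.
\end{proof}

\end{document}
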